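\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{Random multiplicative functions in moving intervals:\\ the almost sure threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
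Fix a realisation of a Steinhaus random multiplicative function and sum it over $(x,x+H]$, with $x$ uniform in $[0,X]$. Harper asked how these sums are distributed. We find how large $H$ may be if they are to be asymptotically Gaussian for almost every realisation. The central limit theorem holds when $H\to\infty$ and $H\le X\exp(-c\sqrt{\log\log X\log\log\log X})$ with $c>2$. For $H$ of this shape with $0<c<2$, the laws of the normalised sums are almost surely not even tight.

The threshold is decided by rare unit intervals of frequencies that carry a large mass of critical multiplicative chaos. The proofs combine a penalised second moment with Stein's method and the Maurey--Pisier inequality.
\end{abstract}

\section{Introduction}
Let $\alpha\colon\mathbb N\to\CC$ be the completely multiplicative function whose values at the primes are independent and uniform on the unit circle, that is, a Steinhaus random multiplicative function. For $X\ge H\ge1$ put
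\[
S_H(x):=\frac1{\sqrt H}\sum_{x<n\le x+H}\alpha(n),
\]
and let $\La_{X,H}$ be the law of $S_H(x)$ when $\alpha$ is held fixed and $x$ is uniform in $[0,X]$. We write $\log_k$ for the $k$-fold iterated logarithm.

Harper \cite[question (iv)]{HarMov} asked what $\La_{X,H}$ looks like for most realisations of $\alpha$. Pandey, Wang and Xu \cite{PWX} proved that it tends in probability to the standard complex Gaussian law $\Na_\CC(0,1)$ if $H\to\infty$ and $X/H$ grows faster than every power of $\log X$. They noted that this fails for $H\gg X\exp(-(\log_2X)^{1/2-\varepsilon})$, and asked about the range in between.

In such a statement the exceptional realisations may change with $X$. If $\alpha$ is to model a single arithmetic function, one wants to follow one realisation through all scales. We determine the range of the Gaussian law in this almost sure sense.

\begin{thm}\label{thm:clt}
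With probability one, the following holds for every $c>2$ and every integer-valued function $H=H(X)$. If
\[
H\to\infty\qquad\text{and}\qquad H\le X\exp\big(-c\sqrt{\log_2X\log_3X}\big),
\]
then $\La_{X,H}$ converges weakly to $\Na_\CC(0,1)$ as $X\to\infty$.
\end{thm}

Najnudel \cite{Naj} studied consecutive values of $\alpha$ in windows of fixed or slowly growing length. Benatar, Nishry and Rodgers \cite{BNR} proved an almost sure central limit theorem for trigonometric polynomials with coefficients $\alpha(n)$. We know of no earlier almost sure limit theorem for $\La_{X,H}$ when $X/H$ is below a fixed power of $\log X$.

\subsection{Sharpness of the range}
The constant $2$ cannot be lowered.

\begin{thm}\label{thm:fail}
Let $0<c<2$, and let $H=H(X)\asymp X\exp(-c\sqrt{\log_2X\log_3X})$ be deterministic. There is $\delta=\delta(c)>0$ such that, almost surely, there are arbitrarily large $X$ with
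\[
\La_{X,H}\big(\{z:|z|\ge(\log_2X)^\delta\}\big)\ge\delta .
\]
\end{thm}

For a fixed interval $(x,x+H]$ and random $\alpha$, central limit theorems go back to Chatterjee and Soundararajan \cite{CS} and Soundararajan and Xu \cite{SX}. Harper, Soundararajan and Xu \cite[Theorem 1.1]{HSX} covered the whole range $H\to\infty$, $H=o(x)$ with a deterministic normalisation. Their normalisation is asymptotic to $\sqrt H$ exactly when $\log(x/H)/\sqrt{\log_2x}\to\infty$, a transition first located by Caich \cite{Cai}. The recent preprint \cite{Mov} takes up Gaussian limits with an adjusted normalisation for moving intervals.

The almost sure threshold lies at a different scale from that transition, and a change of normalisation does not move it.

\begin{cor}
For $H$ as in Theorem~\ref{thm:fail}, there is no deterministic $v(X)>0$ such that the law of $S_H(x)/v(X)$, with $x$ uniform in $[0,X]$, converges almost surely to $\Na_\CC(0,1)$.
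\end{cor}

Indeed, $\EE\La_{X,H}\to\Na_\CC(0,1)$ by the theorem of \cite{HSX} just quoted. Averaging over $\alpha$ would therefore force $v(X)\to1$, contradicting Theorem~\ref{thm:fail}. We do not treat the endpoint $c=2$ or the Rademacher model.

\subsection{Main ideas}
\paragraph{Where the threshold comes from.}
Here is a heuristic, which the proofs do not use. Put $N=\log_2X$ and $T=X/H$. Then $S_H(x)$ is a superposition of about $T$ waves $T^{-1/2}\xi_J(\log x)$, one for each unit interval $J$ of frequencies. Each $\xi_J$ resembles a stationary Gaussian process whose spectral measure is the critical chaos on $J$. The mass of this measure exceeds $e^b$ with probability about $e^{-b}N^{-1/2}e^{-b^2/4N}$.

As $\log X$ runs through a range of length $e^N$, $|\xi_J|^2$ exceeds its mean by a factor of up to $N$. This is the mechanism behind the large fluctuations of $\sum_{n\le x}\alpha(n)$ found by Harper \cite{HarAS}; see \cite{DPC,Ver} for upper bounds. So one wave takes over once its mass exceeds $T/N$. About $\sqrt N$ dyadic values of $T$ occur while $N$ doubles. The expected number of such waves is thus about $Ne^{-(\log T)^2/4N}=N^{1-c^2/4}$.

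\paragraph{Gaussian behaviour at all scales.}
As in \cite{HSX}, we condition on all but the largest primes and prove a law of large numbers for the conditional variance. The ordinary second moment of this variance is too large. We use the exponential penalty and change of measure of Gorodetsky and Wong \cite{GW}, and bound the penalised moment by a Poincar\'e inequality, so that only one-point tilts appear. The conditional central limit theorem follows from Stein's method for approximate eigenfunctions of a Laplacian (cf.\ Meckes \cite{Mec}).

The exceptional probabilities are only powers of $N$, so a union bound over $X$ is impossible. Instead, the Maurey--Pisier inequality bounds the maximum over $X$ by the supremum of a Gaussian process. We control this supremum by the mass of the chaos, weighted by how widely it is spread.

\paragraph{Producing a dominant wave.}
A second penalised moment finds an interval $J$ whose mass is both large and spread out. As in \cite{HarAS}, the part of the sum that is linear in the large primes is conditionally almost Gaussian, and so it takes large values. Rotating the large primes by a common phase transfers these values to the whole sum.

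\paragraph{Notation.}
We write $\widehat g(v)=\int g(h)e^{-ivh}dh$, and likewise for measures. A \emph{unit interval} has consecutive integers as endpoints. Implied constants may depend on fixed parameters. The symbol $o(1)$ refers to $N\to\infty$, and ``with high probability'' means with probability $1-o(1)$.

\section{Part I: The Gaussian range}
We prove Theorem~\ref{thm:clt} in the following stages.
\begin{itemize}
\item Sections~\ref{sec:elem}--\ref{sec:red} contain the tools shared by both parts.
\item Section~\ref{sec:mass} controls the chaos at all scales at once. The condition $c>2$ enters here.
\item Section~\ref{sec:stein} proves a conditional central limit theorem.
\item Section~\ref{sec:conc} shows that $\La_{X,H}$ stays close to its conditional mean.
\item Section~\ref{sec:end} treats short intervals and concludes.
\end{itemize}

\subsection{Elementary estimates}\label{sec:elem}
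Let $N$ be a large integer and let $C_0\ge1$ be fixed. Put
\[
Y:=\lceil e^{(C_0+3)N}\rceil,\qquad m_0:=\lceil3\log N\rceil,\qquad \varepsilon_N:=\exp(-N^{5/4}).
\]
Let $y_0=1$ and $y_m=\exp(e^m)$ for $m\ge1$. Let $\Fa_m=\sigma(\alpha(p):p\le y_m)$ and $\zeta_m=\prod_{p\le y_m}(1-1/p)^{-1}$, so that $e^m\le\zeta_m\ll e^m$. Define
\[
F_m(h):=\prod_{p\le y_m}\Big(1-\frac{\alpha(p)}{p^{1/2+ih}}\Big)^{-1},\qquad D_m(h):=\frac{|F_m(h)|^2}{\zeta_m},\qquad B_m(h):=\log D_m(h)-m.
\]
These fields are stationary in $h$, and $D_m(h)$ is a martingale of mean one. By orthogonality and Rankin's trick, for fixed integers $l,q\ge0$ and $m\le n$,
\begin{equation}\label{eq:mom}
\EE|F_m^{(l)}(h)|^2\ll e^{(2l+1)m},\qquad \EE|F_n(h)/F_m(h)|^{2q}\ll e^{q^2(n-m)}.
\end{equation}
By the prime number theorem \cite[Theorem 6.9]{MV}, for $e^{-m-1}\le|h-h'|\le1$,
\begin{equation}\label{eq:two}
\EE\Big[\frac{D_n(h)D_n(h')}{D_m(h)D_m(h')}\Big]=\prod_{y_m<p\le y_n}\Big(1+\frac{2\cos((h-h')\log p)}p+O(p^{-2})\Big)\ll1 .
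\end{equation}

Let $\PP_h$ be the probability measure with density $D_N(h)$. Girsanov-type statements like the next one appear in \cite{HarLow,GW}.

\begin{lem}\label{lem:tilt}
Under $\PP_h$, the sequence $B_m=B_m(h)$, $m\le N$, has independent increments and a law that does not depend on $h$, and $\EE_hB_m^2\ll m$. It can be coupled with a Brownian motion $\beta$ with $\EE\beta_t^2=2t$ so that
\[
\sup_{t\le N}|B_{\lfloor t\rfloor}-\beta_t|\le\log N
\]
outside an event of probability $O(N^{-100})$.
\end{lem}
\begin{proof}
Under $\PP_h$ the variables $\alpha(p)p^{-ih}$, $p\le y_N$, are independent, with $k$th moment $p^{-|k|/2}$. The contribution of $p$ to $\log D_m$ is $O(p^{-1/2})$, and it has mean $-\log(1-1/p)$ and variance $2/p+O(p^{-3/2})$. Thus $B_m$ has mean $O(1)$ and variance $O(m)$.

By the prime number theorem and the $L^1$ Berry--Esseen bound \cite[Chapter 4]{CGS}, the Wasserstein distance from $B_m-B_{m-1}$ to $\Na(0,2)$ is $O(\exp(-c'e^{m/2}))$ for some $c'>0$. For $m>\sqrt{\log N}$ this is $O(N^{-200})$, and we couple these increments one by one. For $m\le\sqrt{\log N}$, Hoeffding's inequality gives $|B_m|\le\frac14\log N$ outside probability $O(N^{-200})$. The same bound holds for $\beta$ on that range, and for its oscillation on each unit interval.
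\end{proof}

The coupling error is harmless in Gaussian tails: for $b\ge\sqrt N$ and $K=O(\log N)$,
\begin{equation}\label{eq:shift}
e^{-(b-K)^2/4N}\ll e^{-b^2/4N}+N^{-100}.
\end{equation}

Let $\partial_p$ denote differentiation with respect to $\arg\alpha(p)$, and put $\lambda_p(h)=\sum_{k\ge1}(\alpha(p)p^{-1/2-ih})^k$. For $p\le y_m$,
\begin{equation}\label{eq:der}
\partial_pF_m=i\lambda_pF_m,\qquad\partial_p^2F_m=-(\lambda_p+2\lambda_p^2)F_m,\qquad F_m'=-iF_m\sum_{p\le y_m}\lambda_p\log p.
\end{equation}

\begin{lem}\label{lem:primes}
Let $g\in L^2$ be supported in $[-Y,Y]$, and let $m_0\le m<n\le N$. For every realisation of $\alpha$, both of the sums
\[
\sum_{y_m<p\le y_n}\frac{\log p}p|\widehat g(\log p)|^2\qquad\text{and}\qquad\sum_{y_m<p\le y_n}\log p\,\Big|\int g\lambda_p\Big|^2
\]
equal $\int_{e^m}^{e^n}|\widehat g(v)|^2dv+O(\varepsilon_N\|g\|_2^2)$. In particular,
\begin{equation}\label{eq:sieve}
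\sum_{y_m<p\le y_n}\Big|\int g\lambda_p\Big|^2\ll e^{-m}\|g\|_2^2.
\end{equation}
\end{lem}
\begin{proof}
The supremum and the total variation of $|\widehat g|^2$ are $O(Y\|g\|_2^2)$. Apply partial summation with $\sum_{p\le e^v}(\log p)/p=v+\mathrm{const}+O(e^{-c'\sqrt v})$, noting that $v\ge N^3$. For the second sum use $\int g\lambda_p=\alpha(p)p^{-1/2}\widehat g(\log p)+O(\|g\|_1/p)$.
\end{proof}

\subsection{Penalised second moments}
Let $m_0\le a<N$. For $|h|\le Y$ let $n(h)\in(a,N]$ be a deterministic integer, let $w(h)$ be a bounded $\Fa_a$-measurable weight, and let $\psi(h)$ be a bounded Lipschitz function of $(B_j(h))_{j\le n(h)}$. Suppose that $\widetilde\psi(h)$ bounds $|\psi(h)|$. Suppose also that, for each $j>a$, it bounds the derivative of $\psi(h)$ under a common shift of $B_j(h),B_{j+1}(h),\dots$. Put
\[
M(u):=\int w(h)\psi(h)D_{n(h)}(h)e^{-iuh}dh,\qquad
\Sigma:=\int\sum_{a<j\le n(h)}\EE_h\Big[|w|^2e^{B_j}\,\EE_h[\widetilde\psi\mid\Fa_j]^2\Big]dh.
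\]

\begin{lem}\label{lem:pen}
We have $\EE|M(0)-\EE[M(0)\mid\Fa_a]|^2\ll\Sigma$. For every finite $\Ia\subset\RR$,
\[
\EE\max_{u\in\Ia}|M(u)-\EE[M(u)\mid\Fa_a]|^2\ll N\log(2|\Ia|)\,\Sigma.
\]
\end{lem}
\begin{proof}
Let $M_j(u)=\EE[M(u)\mid\Fa_j]$. A point $h$ with $n(h)\ge j$ contributes $we^{-iuh}D_j\EE_h[\psi\mid\Fa_j]$ to it. The other points do not involve the primes in $(y_{j-1},y_j]$.

Since the increments of $B$ are independent under $\PP_h$, the quantity $\EE_h[\psi\mid\Fa_j]$ depends on these primes only through $B_j(h)$. Its derivative in $B_j(h)$ is at most $\EE_h[\widetilde\psi\mid\Fa_j]$. As $\partial_pB_j=i\lambda_p-i\overline{\lambda_p}$, \eqref{eq:sieve} gives
\[
\sum_{y_{j-1}<p\le y_j}|\partial_pM_j(u)|^2\ll e^{-j}\int_{n(h)\ge j}|w|^2D_j^2\,\EE_h[\widetilde\psi\mid\Fa_j]^2dh.
\]
The right side does not depend on $u$, and its expectation is the $j$th term of $\Sigma$. Apply \eqref{eq:poincare} from the appendix to $M_j-M_{j-1}$. Then sum over $j$, using orthogonality for the first claim and Cauchy--Schwarz for the second.
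\end{proof}

The primes up to $y_{m_0}$ need no penalty.

\begin{lem}\label{lem:small}
If $w\in L^1(\RR)$ is deterministic and has total variation $V$, then $\operatorname{Var}\int wD_m\ll e^m\|w\|_1V$.
\end{lem}
\begin{proof}
We have $D_m(h)=\sum\alpha(d)\overline{\alpha(d')}(dd')^{-1/2}(d'/d)^{ih}$, summed over coprime $y_m$-smooth $d,d'$. Hence the variance is at most
\[
2\sum_{d\ y_m\text{-smooth}}\frac1d\sum_{d'>d}\frac1{d'}\min\Big(\|w\|_1,\frac V{\log(d'/d)}\Big)^2\le4\zeta_m\|w\|_1V.\qedhere
\]
\end{proof}

\subsection{Reduction to Euler products}\label{sec:red}
Fix a smooth $\chi$ with $\one_{[-1/2,1/2]}\le\chi\le\one_{[-1,1]}$. For $T>0$ put
\[
K_T(h):=\frac{\sqrt T}{2\pi}\chi(h/Y)\int_1^{1+1/T}v^{-1/2+ih}dv,\qquad Z_m(u,T):=\int F_m(h)K_T(h)e^{iuh}dh.
\]
If $H\le X\le y_n/2$, then Plancherel's theorem for the sum of $\alpha$ over $y_n$-smooth numbers gives
\[
\int_0^1|S_H(tX)-Z_n(\log tX,tX/H)|^2dt\ll\frac XH\int_{|h|>Y/2}\frac{|F_n(h)|^2}{h^2}dh.
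\]
The last integral has mean $O(e^n/Y)$. So with probability $1-O(Ne^{-N})$, for all $n\le N$, $X\le y_n/2$ and $1\le X/H\le e^{C_0N}$,
\begin{equation}\label{eq:trunc}
\int_0^1|S_H(tX)-Z_n(\log tX,tX/H)|^2dt\le e^{-N}.
\end{equation}

For $1\le T\le Y$, integration by parts gives $|K_T^{(l)}(h)|^2\ll_lT/(T^2+h^2)\ll1/(1+|h|)$. Therefore
\begin{equation}\label{eq:Delta}
\int v^{2l}|Z_m(v,T)|^2dv=2\pi\|(F_mK_T)^{(l)}\|_2^2\ll\Delta_{m,l}:=\sum_{l'\le l}\int_{-Y}^Y\frac{|F_m^{(l')}(h)|^2}{1+|h|}dh.
\end{equation}
By \eqref{eq:mom}, $\EE\Delta_{m,l}\ll Ne^{(2l+1)m}$.

\begin{lem}\label{lem:smooth}
Let $N/2\le n\le N$. Let $\Ia$ be a set of $e^{O(N)}$ pairs $(u,T)$ with $e^{n-3}\le u\le e^{n-1}$ and $1\le T\le Y$. For fixed $l\ge1$ and $n/2\le m\le n$,
\[
\Big(\EE\max_{\Ia}|Z_m(u,T)|^2\Big)^{1/2}\ll Ne^{-l(n-m)}.
\]
\end{lem}
\begin{proof}
For $n/2<j\le n$ we have $Z_{j-1}=\EE[Z_j\mid\Fa_{j-1}]$, and Lemma~\ref{lem:primes} gives
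\[
\sum_{y_{j-1}<p\le y_j}|\partial_pZ_j(u,T)|^2\ll e^{-j}\int_0^{e^j}|Z_j(u-v,T)|^2dv+\varepsilon_N\Delta_{j,0}.
\]
By \eqref{eq:Delta}, the integral is $O(e^{-2ln}\Delta_{j,l})$ if $j\le n-4$, and $O(\Delta_{j,0})$ always. So \eqref{eq:poincare} bounds the $L^2$ norm of $\max_\Ia|Z_j-Z_{j-1}|$ by $O(Ne^{-l(n-j)})$.

For $j=\lfloor n/2\rfloor$, integration by parts gives $|Z_j|\ll u^{-l'}(Y\Delta_{j,l'})^{1/2}$. If $l'$ is a large constant, the maximum of this has $L^2$ norm $O(e^{-ln})$. Now sum over $j\le m$.
\end{proof}

\subsection{Mass and spread of the chaos}\label{sec:mass}
For a unit interval $J$ define
\[
V_{J,m}:=\int_JD_m(h)dh,\qquad Q_{J,m}:=\min_{h'\in J}\int_J\log(e+e^m|h-h'|)D_m(h)dh.
\]
Then $V_{J,m}\le Q_{J,m}\le(N+2)V_{J,m}$ for $m\le N$. The next bound saves a factor $\sqrt N$ over what the second inequality and Doob's inequality would give. This saving is needed for the constant $2$.

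\begin{prop}\label{prop:tail}
Uniformly for $b\ge\sqrt N$,
\[
\PP\Big(\max_{m\le N}Q_{J,m}>e^b\Big)\le e^{-b}N^{1/2+o(1)}\big(e^{-b^2/4N}+N^{-3}\big).
\]
\end{prop}
\begin{proof}
Let $\tau(h)$ and $\sigma(h)$ be the first times $j$ at which $B_j(h)$ exceeds $b-7\log N$ and $b+4\log N$, respectively. Put $L_m(h)=\#\{j\le m:\tau(h)\le j<\sigma(h)\}$.

From $\sup_J|F_j|^2\le\int_J(|F_j|^2+2|F_jF_j'|)$ and \eqref{eq:mom} we get $\EE\sup_Je^{B_j}\ll1$. Hence $\sigma>N$ throughout $J$, outside probability $O(e^{-b}N^{-3})$.

For $h,h'\in J$ let $j=j(h,h')=\min(m,\lfloor-\log|h-h'|\rfloor)$, so that $\log(e+e^m|h-h'|)\le m-j+2$. If $\tau(h)\le j$ and $\sigma(h)>N$, this is at most $2L_m(h)$. The remaining pairs have mass
\[
R_m:=\iint_{J^2}\one_{\tau(h)>j(h,h')}D_m(h)D_m(h')\,dh\,dh'\le V_{J,m}^2.
\]
Average over $h'$ with density $D_m/V_{J,m}$. When $\sigma>N$ throughout $J$, this gives
\begin{equation}\label{eq:Qsplit}
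Q_{J,m}\le2\int_JL_mD_m+(N+2)\sqrt{R_m}.
\end{equation}

If $\tau(h)>j$ then $D_j(h)\le e^{j+b}N^{-7}$. By \eqref{eq:two},
\[
\EE R_m\ll e^bN^{-7}\iint_{J^2}e^{j(h,h')}dh\,dh'\ll e^bN^{-6}.
\]
So the last term of \eqref{eq:Qsplit} exceeds $e^b/2$ for some $m\le N$ with probability $O(e^{-b}N^{-3})$.

The first term is a submartingale in $m$. By Doob's inequality it exceeds $e^b/2$ for some $m\le N$ with probability $O(e^{-b}\EE_hL_N)$. Lemma~\ref{lem:tilt} and the reflection principle give
\[
\EE_hL_N=\sum_{j\le N}\PP_h\Big(b-7\log N<\max_{j'\le j}B_{j'}\le b+4\log N\Big)\ll\sum_{1\le j\le N}\frac{\log N}{\sqrt j}e^{-(b-8\log N)^2/4N}+N^{-99}.
\]
Now use \eqref{eq:shift}.
\end{proof}

For the rest of Part I fix $2<c_1<5/2$ and put
\[
T_0:=e^{c_1\sqrt{N\log N}},\quad\kappa:=\frac{c_1^2/4-1}3,\quad q:=\Big\lceil\frac8\kappa\Big\rceil,\quad r:=\Big\lfloor\frac{\kappa\log N}{3(q+1)}\Big\rfloor,\quad R:=e^r.
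\]
Fix an integer $l_0$ such that $R^{l_0}\ge N^{20}$ for large $N$. Let $\rho(h)=\one_{|h|\le Y}/(T_0+|h|)$ and $\rho_J=\int_J\rho$. Then $\int\rho\ll N$, and $|K_T|^2\ll\rho$ for $T_0\le T\le Y$.

Let $\Ga_m\in\Fa_m$ be the event that the following three conditions hold.
\begin{itemize}
\item[(G1)] $\Delta_{m,l}\le N^3e^{(2l+1)m}$ for $l\le l_0$. In particular $\int\rho D_m\ll N^3$.
\item[(G2)] Call $J$ \emph{heavy} if $\rho_JQ_{J,m}>N^{-10}$, and \emph{light} otherwise. Then $\sum_{J\text{ heavy}}\rho_JQ_{J,m}\le N^{-\kappa}$.
\item[(G3)] For all $T_0\le T\le e^{C_0N}$,
\[
\Big|2\pi\int|K_T|^2D_m-1\Big|\le N^{-\kappa/2}\qquad\text{and}\qquad\int_{|K_T|^2e^{B_m}>1/N}|K_T|^2D_m\le N^{-\kappa/2}.
\]
\end{itemize}

\begin{prop}\label{prop:good}
With probability $1-O(N^{-\kappa})$, $\Ga_m$ holds for all $N/2\le m\le N$.
\end{prop}
\begin{proof}
Condition (G1) follows from Markov's inequality.

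For (G2) let $Q_J=\max_{m\le N}Q_{J,m}$. Integrating Proposition~\ref{prop:tail} and using \eqref{eq:shift},
\[
\EE\big[\min(1,\rho_JQ_J)\one_{\rho_JQ_J>N^{-10}}\big]\le\rho_JN^{1/2+o(1)}\big(e^{-(\log\rho_J)^2/4N}+N^{-3}\big).
\]
The sum of this over $J\subset[-Y,Y]$ is at most
\[
N^{1/2+o(1)}\Big(\int_{\log T_0}^\infty e^{-b^2/4N}db+N^{-2}\Big)\le N^{-3\kappa+o(1)}.
\]
So the sum of the truncated terms is at most $N^{-\kappa}$ outside probability $O(N^{-\kappa})$. In that case no term has been truncated, and (G2) holds for every $m$.

For (G3) put $A=T_0N^{-30}$ and use the penalty
\[
\psi_m(h):=\exp\Big(-\frac1A\sum_{j\le m}e^{B_j(h)}\Big).
\]
The lost mass $U_m=\int\rho D_m(1-\psi_m)$ is a submartingale. By Lemma~\ref{lem:tilt},
\[
\EE U_N\ll N\Big(\PP_h\big(\max_{j\le N}B_j>\log A-4\log N\big)+N^{-3}\Big)\ll N^{-3\kappa}.
\]
By Doob's inequality we may assume that $U_m\le\EE[U_N\mid\Fa_m]\le N^{-\kappa}$ for all $m\le N$. The second part of (G3) follows, because $\psi_m\le1/2$ on its domain of integration.

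Let $w=2\pi|K_T|^2$ and $M=\int wD_m\psi_m$. The same bounds give
\[
\int wD_m=M+O(N^{-\kappa}),\qquad\EE[M\mid\Fa_{m_0}]=\int wD_{m_0}+O(N^{-\kappa}).
\]
Apply Lemma~\ref{lem:pen} with $a=m_0$ and $\widetilde\psi=2\sqrt{\psi_m}$. Since $xe^{-x/A}\le A$, we have $\Sigma\ll NA\|w\|_2^2\ll N^{-29}$. By Plancherel's theorem, $\int w=1+O(T/Y)$ and $\|w'\|_1\ll\|K_T\|_2\|K_T'\|_2\ll1/T$. So Lemma~\ref{lem:small} gives $\operatorname{Var}\int wD_{m_0}\ll N^3/T$.

Chebyshev's inequality now gives $\int wD_m=1+O(N^{-\kappa})$ for all $m$ and all $T$ in a geometric progression of ratio $1+N^{-4}$. There are $O(N^6)$ such pairs, so the further exceptional probability is $O(N^{-20})$. Finally, if $|T/T'-1|\le N^{-4}$ then
\[
|K_T-K_{T'}|^2\ll N^{-8}\rho+T\min(N^{-4}/T,1/|h|)^2\one_{|h|\le Y}\ll N^{-4}\rho.
\]
Together with (G1), this covers the remaining $T$.
\end{proof}

\subsection{Conditional central limit theorem}\label{sec:stein}
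Fix $\vartheta\in\CC$ and let $\phi(z)=\exp(2i\Re(\overline\vartheta z))$. Its mean under $\Na_\CC(0,1)$ is $e^{-|\vartheta|^2}$. In this subsection and the next, $3N/4\le n\le N$ and $m=n-r$.

\begin{prop}\label{prop:stein}
On $\Ga_m$, uniformly for $e^{n-3}\le u\le e^{n-1}$ and $T_0\le T\le e^{C_0N}$,
\[
\EE[\phi(Z_n(u,T))\mid\Fa_m]=e^{-|\vartheta|^2}+o(1)+O(|Z_m(u,T)|).
\]
\end{prop}
\begin{proof}
All expectations are conditional on $\Fa_m$, and $p$ runs over $(y_m,y_n]$. Write $G=F_mK_T$, $F=F_n/F_m$ and $Z=Z_n(u,T)=\int GFe^{iuh}dh$. By (G3), $2\pi\|G\|_2^2\sim\zeta_m$. By (G1) and H\"older's inequality on the Fourier side,
\begin{equation}\label{eq:Gprime}
\|G'\|_2^2\le\|G\|_2^{2-2/l_0}\|G^{(l_0)}\|_2^{2/l_0}\ll e^{3m}R^{1/2}.
\end{equation}

\paragraph{Step 1: an approximate eigenfunction.}
Let $\mathcal A=-u^{-1}\sum_p(\log p)\partial_p^2$. By \eqref{eq:der} and integration by parts in $h$,
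\[
\mathcal AZ=Z-E_1+E_2,\qquad E_1=\frac iu\int G'Fe^{iuh}dh,\qquad E_2=\frac2u\int GFe^{iuh}\sum_p\lambda_p^2\log p\,dh.
\]
The mean of $E_1$ is $Z_m(u,T)$. By \eqref{eq:poincare}, \eqref{eq:sieve} and \eqref{eq:Gprime}, its variance is $\ll e^{-m}u^{-2}R\|G'\|_2^2\ll R^{-1/2}$.

For any $h,h'$, the sum $\sum_p\lambda_p(h)\lambda_p(h')\log p$ has independent centred terms and $L^2$ norm $O(y_m^{-1/3})$. By Cauchy--Schwarz and \eqref{eq:mom}, both $E_2$ and $u^{-1}\sum_p(\partial_pZ)^2\log p$ therefore have $L^1$ norm at most $e^{O(N)}y_m^{-1/3}=o(1)$.

\paragraph{Step 2: the squared gradient.}
By Lemma~\ref{lem:primes}, $u^{-1}\sum_p|\partial_pZ|^2\log p$ differs by $o(1)$ in $L^1$ from
\[
\Gamma(G):=\frac1u\int_{u-e^n}^{u-e^m}\Big|\int GFe^{ivh}dh\Big|^2dv.
\]
We claim that $\Gamma(G)\to1$ in $L^1$. Let $d$ run over the integers composed of primes in $(y_m,y_n]$. By orthogonality,
\[
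\EE\Gamma(G)=\frac1u\int|Z_m(v,T)|^2\sum_{u-e^n\le v+\log d\le u-e^m}\frac1d\,dv.
\]
The inner sum is always $O(u/\zeta_m)$. By \eqref{eq:Gprime}, the range $|v|>e^m\sqrt R$ therefore contributes $o(1)$.

In the remaining range, the sum runs over all $d\le e^{(1+o(1))u}$ free of primes up to $y_m$. It is $\sim u/\zeta_m$. Indeed, multiplying it by $\zeta_m$ gives at least the harmonic sum of the same length. For the upper bound, multiply it by the sum of $1/d'$ over $y_m$-smooth $d'\le y_m^{\sqrt R}$, which is $\sim\zeta_m$. Since $\int|Z_m(v,T)|^2dv\sim\zeta_m$, we get $\EE\Gamma(G)=1+o(1)$.

Let $G_0$ be the restriction of $G$ to the set where $|K_T|^2e^{B_m}\le1/N$, so that $|G_0|^2\ll e^{2m}/N$. By (G3), $\EE\Gamma(G-G_0)\ll e^{-m}\|G-G_0\|_2^2=o(1)$. As $\sqrt\Gamma$ is a seminorm, $\EE|\Gamma(G)-\Gamma(G_0)|=o(1)$.

Write $\Gamma(G_0)=2\pi u^{-1}\|\Pi(G_0F)\|_2^2$, where $\Pi$ is the Fourier projection onto an interval. Then
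\[
\partial_p\Gamma(G_0)=\frac{4\pi}u\Re\int i\lambda_p\,G_0F\,\overline{\Pi(G_0F)}.
\]
By M.~Riesz's theorem, $\Pi$ is bounded on $L^4$ uniformly in the interval. So \eqref{eq:poincare}, \eqref{eq:sieve} and \eqref{eq:mom} give
\[
\operatorname{Var}\Gamma(G_0)\ll u^{-2}e^{-m}\EE\|G_0F\|_4^4\ll u^{-2}e^{-m}R^4e^{3m}/N\ll R^2/N=o(1).
\]
This proves the claim.

\paragraph{Step 3: Stein's equation.}
Let $U=2\Re(\overline\vartheta Z)$ and $\varphi(s)=\EE e^{isU}$. Integration by parts on the torus gives
\[
\EE[e^{isU}\mathcal AU]=\frac{is}u\,\EE\Big[e^{isU}\sum_p(\partial_pU)^2\log p\Big].
\]
Here $(\partial_pU)^2=2|\vartheta|^2|\partial_pZ|^2+2\Re(\overline\vartheta^2(\partial_pZ)^2)$. Steps 1 and 2 now yield
\[
\varphi'(s)=-2s|\vartheta|^2\varphi(s)+o(1)+O(|Z_m(u,T)|)\qquad(0\le s\le1).
\]
Integrating from $\varphi(0)=1$ proves the proposition.
\end{proof}

\subsection{Concentration at all scales}\label{sec:conc}
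Put $\Phi(X,T)=\int_0^1\phi(Z_n(\log tX,tT))\,dt$.

\begin{prop}\label{prop:conc}
Let $\Ia$ be a deterministic set of $e^{O(N)}$ pairs $(X,T)$ with $1\le X\le y_n$ and $T\ge T_0$. On $\Ga_m$,
\[
\PP\Big(\max_\Ia|\Phi-\EE[\Phi\mid\Fa_m]|>N^{-\kappa/8}\,\Big|\,\Fa_m\Big)\ll N^{-2}.
\]
\end{prop}
\begin{proof}
Treating real and imaginary parts separately, we may take $\phi$ real with bounded gradient.

\paragraph{Step 1: the gradient.}
By the chain rule there is a bounded function $g$ supported in $[0,1]$, depending on $X$, $T$ and $\alpha$, such that
\[
\partial_p\Phi=\Re\int i\lambda_pF_n\,\chi(h/Y)X^{ih}\omega(h)\,dh,
\]
where
\[
\omega(h)=\frac1{2\pi}\int_0^2\Omega(v)v^{-1/2+ih}dv,\qquad\Omega(v)=\sqrt T\int_{v-1/T}^vg.
\]
We have $\Omega\ll T^{-1/2}$ and $\Omega'\ll T^{1/2}$. Plancherel's theorem, applied to $\Omega(v)$ and $\Omega(v)\log v$, gives $\int(T+h^2/T)(|\omega|^2+|\omega'|^2)dh\ll1$. Hence
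\begin{equation}\label{eq:sob}
\sum_{J\subset[-Y,Y]}\rho_J^{-1}\|\omega\|_J^2\ll1,\qquad\text{where }\|\omega\|_J^2:=\int_J(|\omega|^2+|\omega'|^2)\gg\sup_J|\omega|^2.
\end{equation}

\paragraph{Step 2: a Gaussian supremum.}
Hold $\alpha$ fixed, and let $g_p$, $y_m<p\le y_n$, be independent standard real Gaussians. Let $\Wa$ be complex white noise on $[-Y,Y]$ with intensity $D_n(h)dh$. By \eqref{eq:sieve} and Lemma~\ref{lem:gauss}(a),
\[
\EE_g\max_\Ia\Big|\sum_pg_p\partial_p\Phi\Big|\ll\sqrt R\,\EE_\Wa\max_\Ia\Big|\int X^{ih}\omega\,d\Wa\Big|.
\]
Split the integral between light and heavy intervals. By \eqref{eq:sob}, the light part has variance $O(\max_{J\text{ light}}\rho_JV_{J,n})$. Its maximum over $\Ia$ therefore has second moment
\[
\ll\Lambda_1:=N\max_{J\text{ light}}\rho_JV_{J,n}.
\]

For heavy $J$ and $t\in J$, let $\Xi_J(t)$ be the supremum of $|\int_{J\cap(-\infty,t]}e^{iuh}d\Wa|$ over $0\le u\le e^n$. Let $h'_J$ be a minimiser in the definition of $Q_{J,m}$. Divide $J$ into the $O(\log N)$ sets on which $\log(e+e^n|h-h'_J|)$ lies between consecutive powers of two. Applying Lemma~\ref{lem:gauss}(b) to each set gives
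\[
\EE_\Wa\Xi_J(t)^2\ll\log N\int_J\log(e+e^n|h-h'_J|)D_n(h)dh.
\]
Integration by parts gives
\[
\Big|\int_JX^{ih}\omega\,d\Wa\Big|^2\ll\|\omega\|_J^2\Big(\Xi_J(\max J)^2+\int_J\Xi_J(t)^2dt\Big).
\]
By Cauchy--Schwarz, \eqref{eq:sob} and $n-m\ll\log N$, the maximum of the heavy part has second moment
\[
\ll\Lambda_2:=(\log N)^2\sum_{J\text{ heavy}}\rho_J\int_J\log(e+e^m|h-h'_J|)D_n(h)dh.
\]

\paragraph{Step 3: averaging over the large primes.}
Lemmas~\ref{lem:MP} and~\ref{lem:gauss}(a) now give
\[
\EE\big[\max_\Ia|\Phi-\EE[\Phi\mid\Fa_m]|^{2q}\bigm|\Fa_m\big]\ll R^q\,\EE[(\Lambda_1+\Lambda_2)^q\mid\Fa_m].
\]
Let $\|\cdot\|_q$ be the conditional $L^q$ norm, so that $\|D_n/D_m\|_q\ll R^q$ by \eqref{eq:mom}. Minkowski's inequality, (G1) and (G2) give
\[
\|\Lambda_2\|_q\ll R^qN^{-\kappa}(\log N)^2,\qquad
\|\Lambda_1\|_q\ll NR^q\Big(\sum_{J\text{ light}}(\rho_JV_{J,m})^q\Big)^{1/q}\ll R^qN^{-2}.
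\]
Since $R^{q+1}\le N^{\kappa/3}$, the $2q$th moment is $O(N^{-\kappa q/2})$. Markov's inequality finishes the proof, as $\kappa q/4\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}\label{sec:end}
For short intervals we need a quantitative form of the moment estimate in \cite{PWX}. The proof follows the counting argument given there.

\begin{lem}\label{lem:count}
Fix integers $k,l\ge0$. For integers $2\le H\le X$ there is a deterministic $\mu=k!\,\one_{k=l}+O(1/H)$ such that
\[
\EE\Big|\int z^k\overline z^{\,l}d\La_{X,H}-\mu\Big|^2\ll\frac HX(\log X)^{C(k,l)}.
\]
\end{lem}
\begin{proof}
Expand the moment as a sum of terms $\alpha(n_1\cdots n_k)\overline{\alpha(m_1\cdots m_l)}$. Let $\mu$ be the contribution of the tuples in which the $m_j$ are a permutation of the $n_j$. In the other tuples, cancel equal entries. Each cancelled pair costs a factor $O(H)$, which the normalisation absorbs, and each tuple occurs for at most $H$ integers $x$. So it suffices, for all $k+l\ge1$, to bound by $O(H^{k+l-1}X(\log X)^{O(1)})$ the number of solutions of
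\[
n_1\cdots n_k\,m_1'\cdots m_l'=n_1'\cdots n_k'\,m_1\cdots m_l .
\]
Here all variables are at most $2X$. The unprimed ones lie within $H$ of each other, and no $n_j$ equals any $m_{j'}$. The same holds for the primed ones.

Let $\tau$ be the divisor function. By symmetry we may assume that $n_1$ has the largest value of $\tau$ among the variables. Since $n_1$ divides $\prod n_j'\prod(m_j-n_1)$, we can write $n_1=a_1\cdots a_kb_1\cdots b_l$ with $a_j\mid n_j'$ and $b_j\mid m_j-n_1$.

Given these factors, there are $O(H/b_j)$ choices for $m_j$. There are $O(H^{k-1})$ choices for the differences of the $n_j'$, and then $O(X/\operatorname{lcm}(a_1,\dots,a_k))$ choices for $n_1'$. The other variables have $\tau(n_1)^{O(1)}$ choices. Grouping the factors by their least common multiple $d\le2X$, the total is
\[
\ll H^{k+l-1}X\sum_{d\le2X}\frac{\tau(d)^{O(1)}}d\ll H^{k+l-1}X(\log X)^{O(1)}.\qedhere
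\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By passing to subsequences, it suffices to treat two cases: $\log(X/H)/\log_2X$ is bounded, or it tends to infinity. In each case the null set will not depend on the sequence.

\paragraph{Long intervals.}
Fix a rational $c>2$ and an integer $C_0$. Choose $c_1$ as above and $0<\eta<1/4$ with $c_1<c\sqrt{1-\eta}$. Consider all pairs $(X,T)$ with
\begin{equation}\label{eq:range}
(1-\eta)N\le\log_2X\le N-1,\qquad e^{c\sqrt{\log_2X\log_3X}}\le T\le(\log X)^{C_0}.
\end{equation}
For large $N$ they satisfy $NT_0\le T\le e^{C_0N}$. Group them by an integer $n$ with $e^{n-2}\le\log X\le e^{n-1}$, and assume the event in Proposition~\ref{prop:good}.

The Lipschitz constant of $\Phi$ in $(\log X,\log T)$ is $\ll Y\int_{-Y}^Y|F_n|$, which is $e^{O(N)}$ by (G1). So each group may be replaced, with error $o(1)$, by a deterministic net $\Ia_n$ of size $e^{O(N)}$. By Lemma~\ref{lem:smooth},
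\[
\EE\int_{1/N}^1\max_{\Ia_n}|Z_{n-r}(\log tX,tT)|\,dt\ll NR^{-l_0}\le N^{-19}.
\]
Combine this with \eqref{eq:trunc} and Propositions~\ref{prop:stein} and~\ref{prop:conc}, and sum the exceptional probabilities over $n$. With probability $1-O(N^{-\kappa})$ we obtain
\[
\int\phi\,d\La_{X,X/T}=e^{-|\vartheta|^2}+o(1)\qquad\text{uniformly in the range \eqref{eq:range}.}
\]

Take $N=\lceil(1+\eta/2)^j\rceil$ for $j=1,2,\dots$. These ranges cover all large $X$, and the Borel--Cantelli lemma applies. By Fubini's theorem, almost surely the conclusion holds for Lebesgue almost every $\vartheta$. This implies weak convergence.

\paragraph{Short intervals.}
Let $2^a\le X<2^{a+1}$. Choose a net of $O(a^6)$ integer pairs $(X',H')$ such that every $(X,H)$ with $H\le X$ has a neighbour with $X'/X=1+O(1/a)$ and $H'\le H\le(1+a^{-4})H'$. Fix $k,l$. By Lemma~\ref{lem:count} and the Borel--Cantelli lemma, almost surely, for large $a$, the $(k,l)$ moment of $\La_{X',H'}$ is within $1/a$ of $\mu$ whenever $X'/H'\ge a^{C(k,l)+10}$. So $\La_{X',H'}\to\Na_\CC(0,1)$ along the sequences in question.

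The Borel--Cantelli lemma also shows that, for large $a$ and all powers of two $d\le2^{a+1}$,
\[
\int_0^{2^{a+2}}\Big|\sum_{x<n\le x+d}\alpha(n)\Big|^2dx\le a^32^ad.
\]
Expand $H-H'$ in binary. The sum over $(x+H',x+H]$ then has mean square $O(H/a)$ on $[0,X]$. Hence $\La_{X,H}$ has the same limit.
\end{proof}

\section{Part II: Failure beyond the threshold}
The proof of Theorem~\ref{thm:fail} uses Sections~\ref{sec:elem}--\ref{sec:red} with $C_0=1$, and nothing else from Part I.
\begin{itemize}
\item Section~\ref{sec:struct} reduces the theorem to two propositions.
\item Section~\ref{sec:heavy} finds a unit interval whose mass is large and spread out.
\item Section~\ref{sec:large} turns that interval into large values of the sums.
\end{itemize}

\subsection{Proof structure}\label{sec:struct}
Fix $0<c<2$, and choose $0<\eta<1$ with $\theta:=c^2/(4(1-\eta))<1$. Put
\[
\epsilon:=\frac{1-\theta}2,\quad N_1:=\lfloor(1-\eta)N\rfloor,\quad r:=\Big\lfloor\frac\epsilon4\log N\Big\rfloor,\quad R:=e^r,\quad L(t):=c\sqrt{t\log t}.
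\]
Again fix $l_0$ with $R^{l_0}\ge N^{20}$. Let $\Ba$ be the set of integers in $[L(N)-5\sqrt N,L(N)-\sqrt N]$. For $b\in\Ba$, let $n_b$ be the least integer with $L(n_b)\ge b+\log_2N$, and put
\[
m_b:=n_b-r,\qquad I_b:=[\lceil e^b\rceil,2\lceil e^b\rceil],\qquad\Ua_b:=\ZZ\cap[e^{n_b-2},e^{n_b-1}].
\]
Then $n_b\le N$ and $m_b\sim N$. For $u\in\Ua_b$ and $1/2\le t\le1$ put
\[
T_{u,t}:=te^u/H(e^u)\asymp e^b\log N,\qquad A_{u,t}:=Z_{n_b}(u+\log t,T_{u,t}).
\]

\begin{prop}\label{prop:heavy}
There are events $\Ea_b\in\Fa_{m_b}$, $b\in\Ba$, whose union has probability $1-o(1)$, such that the following holds on $\Ea_b$.
\begin{itemize}
\item[(i)] There are a unit interval $J\subset I_b$ and a measure $0\le\nu\le D_{m_b}(h)dh$ on $J$ with $\nu(J)\ge e^bN^{-1+3\epsilon/4}$.
\item[(ii)] There is $\Ua\subset\Ua_b$ with $|\Ua|\ge e^{\eta N/2}$ and $|\widehat\nu(u-u')|\le\nu(J)/2$ for distinct $u,u'\in\Ua$.
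\item[(iii)] $\Delta_{m_b,l}\le N^3e^{(2l+1)m_b}$ for $l\le l_0$, and $\EE[\int_{1/2}^1\max_{u\in\Ua_b}|A_{u,t}|^2dt\mid\Fa_{m_b}]\le N^3$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:large}
There is $\delta=\delta(c)>0$ such that the following holds on $\Ea_b$ for large $N$. With probability at least $2\delta$ given $\Fa_{m_b}$, some $u\in\Ua_b$ satisfies
\[
\operatorname{meas}\{t\in[1/2,1]:|A_{u,t}|\ge N^{2\delta}\}\ge2\delta.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $\mathcal S_N$ be the event that $\La_{X,H}(|z|\ge N^\delta)\ge\delta$ for some $X$ with $N/2\le\log_2X\le N$. Fix $j$ and $E\in\Fa_j$. Decompose according to the least $b$ for which $\Ea_b$ occurs, noting that $m_b$ is nondecreasing in $b$. The two propositions and \eqref{eq:trunc} give $\liminf_N\PP(\mathcal S_N\cap E)\ge\delta\PP(E)$.

So $\mathcal S=\limsup_N\mathcal S_N$ satisfies $\PP(\mathcal S\cap E)\ge\delta\PP(E)$ for all $E\in\bigcup_j\Fa_j$, and hence for every event $E$ determined by $\alpha$. Taking $E=\mathcal S^c$ gives $\PP(\mathcal S)=1$.
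\end{proof}

\subsection{A massive interval: proof of Proposition~\ref{prop:heavy}}\label{sec:heavy}
By Markov's inequality and Lemma~\ref{lem:smooth}, (iii) holds for all $b$ with high probability.

Put $\widetilde B_j=B_j-B_{m_0}$ and $b^*=b-(\frac12-\epsilon)\log N$, and let $\Lambda(x)=\max(0,1-|x|)$. For $h\in I_b$ define
\[
w(h):=e^{-b}\one_{|B_{m_0}(h)|\le(\log N)^{2/3}},\qquad P(h):=N^{10}\sum_{N_1<j\le m_b}e^{\widetilde B_j(h)-b},
\]
\[
\psi(h):=\Lambda\Big(\max_{m_0\le j\le N_1}\widetilde B_j(h)-b^*\Big)e^{-P(h)},\qquad\nu(dh):=e^bw(h)\psi(h)D_{m_b}(h)dh.
\]
Thus $\nu$ keeps the paths that peak near $b^*$ by time $N_1$ and stay lower afterwards. We shall bound $M=\sum_be^{-b}\nu(I_b)$ from below, and then show that $\nu$ charges few unit intervals.

The coupling in Lemma~\ref{lem:tilt} also applies to $\widetilde B$, with error $O(\log N)$. For $K=O(\log N)$, the reflection principle gives
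\[
\PP\Big(\beta_j\ge b-K,\ \max_{[0,j]}\beta\le b+K\Big)\ll K^2bj^{-3/2}e^{-(b-K)^2/4j}.
\]
Since $b^2/4N_1\sim\theta\log N$, it follows that
\begin{equation}\label{eq:green}
\sum_{m_0\le j\le N_1}\PP_h\Big(B_j\ge b-K,\ \max_{m_0\le j'\le j}B_{j'}\le b+K\Big)\le N^{-\theta+o(1)}.
\end{equation}
The same bound holds for $\widetilde B$.

\paragraph{Step 1: the conditional mean.}
Let $\pi_b=\EE_h\psi(h)$ for $h\in I_b$. Then $\EE[M\mid\Fa_{m_0}]=\sum_b\pi_b\int_{I_b}wD_{m_0}$. By Lemma~\ref{lem:small}, with high probability $e^{-b}\int_{I_b}D_{m_0}=1+o(1)$ for all $b$. Since $\EE_hB_{m_0}^2\ll\log N$, the indicator in $w$ removes $o(\sum_b\pi_b)$ in expectation. So $\EE[M\mid\Fa_{m_0}]\ge\frac12\sum_b\pi_b$ with high probability.

Let $b_0=L(N)-5\sqrt N$, and consider the event
\[
b_0+\sqrt N\le\max_{[0,N_1]}\beta\le b_0+2\sqrt N,\qquad\beta_{N_1}\le b_0-2\sqrt N,\qquad\max_{[N_1,N]}(\beta-\beta_{N_1})\le\sqrt N.
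\]
Evaluate all the functionals $\psi$ on a single path coupled to $\beta$. If this event occurs and the coupling succeeds, the factors $\Lambda$ sum to one over $b\in\Ba$, and each $e^{-P}$ is at least $1/2$. By reflection,
\[
\sum_b\pi_b\gg\PP\big(b_0+4\sqrt N\le\beta_{N_1}\le b_0+6\sqrt N\big)-O(N^{-100})=N^{-\theta+o(1)}.
\]

\paragraph{Step 2: the second moment.}
Apply Lemma~\ref{lem:pen} with $a=m_0$, with $n(h)=m_b$ on $I_b$, and with
\[
\widetilde\psi=2e^{-P/2}\,\one\Big\{\max_{m_0\le j\le N_1}\widetilde B_j\le b^*+1\Big\}.
\]
On the support of $w$ we have $e^{B_j}=N^{o(1)}e^{\widetilde B_j}$. If $j>N_1$, or if $\widetilde B_j\le b-10\log N$, then
\begin{equation}\label{eq:late}
e^{\widetilde B_j}\,\EE_h[\widetilde\psi\mid\Fa_j]^2\ll e^bN^{-10}.
\end{equation}

In the remaining case, the left side vanishes unless $\widetilde B$ has stayed at most $b^*+1$ up to time $j$. Moreover $\widetilde\psi\le2e^{-N^{10}/2}$ unless the path rises by at most $10\log N$ during the next $m_b-j\gg N$ steps. By Lemma~\ref{lem:tilt} this has probability $O(N^{-1/2}\log N)$. Using \eqref{eq:green} and $|\Ba|\ll\sqrt N$, we get
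\[
\Sigma\le N^{1/2+o(1)}\big(N^{-1/2+\epsilon}\cdot N^{-1}\cdot N^{-\theta}+N^{-9}\big)=N^{-2\theta-\epsilon+o(1)}.
\]
With Step 1 and Chebyshev's inequality, this shows that $M\ge N^{-\theta-o(1)}$ with high probability.

\paragraph{Step 3: few intervals are charged.}
Let $J\subset I_b$ be a unit interval and put $s=\exp(b^*-2(\log N)^{2/3})$. For $m_0\le j\le N_1$ let
\[
P_j(h):=\frac1N\sum_{m_0\le j'\le j}e^{B_{j'}(h)-b},\qquad\Theta_j(h):=(e^{B_j(h)}-s)_+\,e^{-P_j(h)}.
\]
If $\nu(J)>0$, then $\sup_J\Theta_j\ge s$ for some $j$. Since $\sup_J\Theta_j\le\int_J(\Theta_j+|\Theta_j'|)$, a change of measure gives
\[
\EE\sup_J\Theta_j\ll\EE_h\Big[\one_{e^{B_j}>s}\,e^{-P_j/2}\,e^{-j}\big(1+\max_{j'\le j}|B_{j'}'(h)|\big)\Big].
\]
Under $\PP_h$, $B'_{j'}(h)=2\sum_{p\le y_{j'}}\Im\lambda_p\log p$ is a sum of independent symmetric terms of size $O(p^{-1/2}\log p)$. By Hoeffding's inequality it is subgaussian on the scale $e^{j'}$. Hence
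\[
\EE\sup_J\Theta_j\ll\log N\cdot\PP_h\Big(B_j\ge b-\log N,\ \max_{m_0\le j'\le j}B_{j'}\le b+2\log N\Big)+N^{-50}.
\]

By \eqref{eq:green} and Markov's inequality, $\PP(\nu(J)>0)\le e^{-b^*}N^{-\theta+o(1)}$. So with high probability $\nu$ charges at most $N^{1-\epsilon-\theta+o(1)}$ unit intervals in all. By Step 2, one of them satisfies $e^{-b}\nu(J)\ge N^{-1+\epsilon-o(1)}$. The restriction $\nu_J$ of $\nu$ to this interval gives (i).

\paragraph{Step 4: Fourier decay.}
For every unit interval $J\subset I_b$ let $\overline\nu_J=\EE[\nu_J\mid\Fa_{N_1}]$. Apply Lemma~\ref{lem:pen} with $a=N_1$ and weight $w\one_J$. By \eqref{eq:late},
\[
\sum_b\sum_{J\subset I_b}e^{-2b}\,\EE\max_{u\in\ZZ,\,|u|\le e^N}\big|\widehat{\nu_J}(u)-\widehat{\overline\nu_J}(u)\big|^2\le N^{1/2+3-10+o(1)}.
\]
So with high probability all these differences are at most $e^b/N$.

Take $J$ as in (i), so that $e^b/N=o(\nu(J))$. The case $u=0$ gives $\overline\nu_J(J)\le2\nu(J)$. The density of $\overline\nu_J$ is at most $e^{N_1+b}$, because it vanishes where $B_{N_1}>b$. By Parseval's identity,
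\[
\sum_{u\in\ZZ}|\widehat{\overline\nu_J}(u)|^2\ll e^{N_1+b}\nu(J).
\]
Hence only $O(Ne^{N_1})$ integers $|u|\le e^N$ have $|\widehat{\nu_J}(u)|>\nu(J)/2$. A greedy choice gives $\Ua\subset\Ua_b$ of size $\gg e^{n_b-N_1}/N$ as in (ii).

We let $\Ea_b$ be the event that (iii) holds and that some $\nu_J$ with $J\subset I_b$ satisfies (i) and (ii). \qed

\subsection{Large values: proof of Proposition~\ref{prop:large}}\label{sec:large}
Write $m=m_b$ and $n=n_b$, condition on $\Fa_m$, and assume $\Ea_b$. Below, $p$ runs over $(y_m,y_n]$, $u$ over $\Ua_b$ and $t$ over $[1/2,1]$. Put $G_{u,t}(h)=F_m(h)K_{T_{u,t}}(h)(te^u)^{ih}$. For $|z|\le1$ let
\[
A_{u,t}(z):=\int G_{u,t}(h)\prod_p\Big(1-\frac{z\alpha(p)}{p^{1/2+ih}}\Big)^{-1}dh.
\]
This is analytic in $z$, with $A_{u,t}(1)=A_{u,t}$ and $A'_{u,t}(0)=\sum_p\alpha(p)p^{-1/2}\widehat G_{u,t}(\log p)$.

\paragraph{Step 1: a Gaussian model for the linear term.}
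Let $A^*_{u,t}$ be the last sum with the $\alpha(p)$ replaced by independent standard complex Gaussians. By Lemma~\ref{lem:primes} and (i), every linear combination $G$ of the $G_{u,t}$ satisfies
\[
\sum_p\frac{|\widehat G(\log p)|^2}p+e^{-n}\int_{\RR\setminus[e^m,e^n]}|\widehat G|^2\ge e^{-n}\|G\|_2^2\ge\frac1R\int_J|G/F_m|^2d\nu.
\]
This is an inequality between covariances. It gives an identity in law
\[
A^*+E\overset d=A^\nu+E'
\]
between centred complex Gaussian processes, with independent terms on each side. Here $E$ has the covariance given by the integral on the left, and
\[
A^\nu_{u,t}=R^{-1/2}\int_JK_{T_{u,t}}(h)(te^u)^{ih}d\Wa(h),
\]
where $\Wa$ is complex white noise with intensity $\nu$. By \eqref{eq:Delta} and (iii), $E_{u,t}$ has variance $O(N^3R^{-2l_0})$. So $\EE\int\max_u|E_{u,t}|^2dt=o(1)$.

Let $h_0=\min J$ and $\xi(v)=\int_Je^{iv(h-h_0)}d\Wa$. By (ii) and Lemma~\ref{lem:gauss}, with high probability
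\[
\max_{u\in\Ua}|\xi(u)|\gg\sqrt{N\nu(J)},\qquad\sup_{0\le v\le e^N}|\xi'(v)|\ll\sqrt{N\nu(J)}.
\]
Then, for a constant $\delta_0=\delta_0(c)\in(0,1/2)$, some $u$ has $|\xi(u+\log t)|\gg\sqrt{N\nu(J)}$ for all $t\in[1-\delta_0,1]$.

Write $T=T_{u,t}$. Since $h_0=o(T)$, we have $|K_T(h_0)|\asymp T^{-1/2}$, and $K_T(h)=K_T(h_0)+O(T^{-3/2})$ on $J$. The error contributes a process whose maximum over $u$ has mean square $O(N\nu(J)/RT^3)$. The square of the main term is
\[
\gg\frac{N\nu(J)}{RT}\gg\frac{N^{\epsilon/2}}{\log N}.
\]
So with high probability some $u$ has $|A^\nu_{u,t}|\ge2N^{\epsilon/5}$ on a set of $t$ of measure at least $\delta_0/2$.

Now $E'$ is symmetric and independent of $A^\nu$, and $\max_\pm|A^\nu\pm E'|\ge|A^\nu|$ pointwise. Hence, with probability at least $1/2-o(1)$, some $u$ has $|A^*_{u,t}|\ge N^{\epsilon/5}$ on a set of measure at least $\delta_0/5$.

\paragraph{Step 2: back to Steinhaus variables.}
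Let $\chi_1,\chi_2,\chi_3$ be smooth functions that increase from $0$ to $1$ on $[1,2]$, $[\delta_0/10,\delta_0/5]$ and $[0,1]$ respectively, and are constant elsewhere. Consider
\[
\chi_3\Big(\sum_u\chi_2\Big(\int_{1/2}^1\chi_1\big(N^{-\epsilon/6}|A'_{u,t}(0)|\big)dt\Big)\Big)
\]
as a function of complex variables $\alpha(p)$. By (iii), its third derivatives in $\alpha(p)$ are at most $e^{O(N)}p^{-3/2}$. Steinhaus and standard complex Gaussian variables have the same moments up to order two. Replacing the variables one at a time, as in Lindeberg's method, changes the expectation by at most $e^{O(N)}y_m^{-1/2}=o(1)$. So with probability at least $1/3$, some $u$ satisfies
\begin{equation}\label{eq:linear}
\operatorname{meas}\{t:|A'_{u,t}(0)|\ge N^{\epsilon/6}\}\ge\delta_0/10.
\end{equation}

\paragraph{Step 3: from the linear term to the whole sum.}
Let $dz$ be the uniform probability measure on $|z|=1$. For each such $z$, the family $(A_{u,t}(z))_{u,t}$ has the same law as $(A_{u,t})_{u,t}$. By (iii) and Step 2, with probability at least $1/4$ some $u$ satisfies both \eqref{eq:linear} and $\iint|A_{u,t}(z)|^2dt\,dz\le N^4$.

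Cauchy's estimate on $|z|=1/2$ and subharmonicity give
\[
\log^+|A'_{u,t}(0)|\le\log2+3\int\log^+|A_{u,t}(z)|\,dz.
\]
For this $u$ we therefore have
\[
\iint\log^+|A_{u,t}(z)|\,dt\,dz\gg\log N,\qquad\iint(\log^+|A_{u,t}(z)|)^2dt\,dz\ll(\log N)^2.
\]
By the Paley--Zygmund inequality there is $\delta_1=\delta_1(c)>0$ such that $|A_{u,t}(z)|\ge N^{\delta_1}$ on a set of $(t,z)$ of measure at least $\delta_1$. Taking expectations and using the invariance in $z$ once more,
\[
\EE\max_u\operatorname{meas}\{t:|A_{u,t}|\ge N^{\delta_1}\}\ge\delta_1/4.
\]
The proposition follows with $\delta=\delta_1/16$. \qed

\appendix
\section{Concentration and Gaussian suprema}

\begin{lem}\label{lem:MP}
Let $m<n$ and $k\ge1$. Let $\Phi_s$, $s\in\Ia$, be finitely many $\Fa_n$-measurable variables that are Lipschitz in $(\alpha(p))_{y_m<p\le y_n}$. Let $g_p$, $y_m<p\le y_n$, be standard real Gaussians, independent of each other and of $\alpha$. With all expectations conditional on $\Fa_m$,
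\[
\EE\max_s|\Phi_s-\EE\Phi_s|^k\ll_k\EE\max_s\Big|\sum_pg_p\partial_p\Phi_s\Big|^k.
\]
In particular,
\begin{equation}\label{eq:poincare}
\EE\max_s|\Phi_s-\EE\Phi_s|^2\ll\log(2|\Ia|)\,\EE\max_s\sum_p|\partial_p\Phi_s|^2.
\end{equation}
\end{lem}
\begin{proof}
Let $\gamma,g$ be independent standard Gaussian vectors. The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states that
\[
\EE\Psi\big(\Phi(\gamma)-\EE\Phi(\gamma)\big)\le\EE\Psi\big(\tfrac\pi2\Phi'(\gamma)g\big)
\]
for every Lipschitz map $\Phi$ between finite-dimensional spaces and every convex $\Psi$. Write $\arg\alpha(p)$ as $2\pi$ times the normal distribution function at $\gamma_p$. The chain rule introduces factors in $[0,\sqrt{2\pi}]$, which the contraction principle removes. Inequality \eqref{eq:poincare} then follows from the usual bound for a maximum of Gaussian variables.
\end{proof}

\begin{lem}[{cf.~\cite[Chapters 3 and 11]{LT}}]\label{lem:gauss}
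\leavevmode
\begin{itemize}
\item[(a)] Let $X_s$ and $X'_s$ be finite centred real Gaussian families with $\EE(X_s\pm X_t)^2\le\EE(X'_s\pm X'_t)^2$ for all $s,t$. Then $\|\max_s|X_s|\|_k\ll_k\EE\max_s|X'_s|$ for every $k\ge1$.
\end{itemize}
Let $\xi(u)=\int e^{iuh}d\Wa(h)$, where $\Wa$ is complex white noise with finite intensity $\nu$.
\begin{itemize}
\item[(b)] If $\nu$ is supported within distance $d$ of a point, then $\EE\sup_{0\le u\le U}|\xi(u)|^2\ll\nu(\RR)\log(e+dU)$.
\item[(c)] If $|\widehat\nu(u-u')|\le\nu(\RR)/2$ for distinct $u,u'\in\Ua$, then $\EE\max_\Ua|\xi|\gg\sqrt{\nu(\RR)\log|\Ua|}$.
\end{itemize}
In (b) and (c), the supremum of $|\xi|$ has variance $O(\nu(\RR))$.
\end{lem}

Part (a) is the Sudakov--Fernique inequality combined with the equivalence of Gaussian moments. Part (b) is Dudley's entropy bound, applied after removing the central frequency, and (c) is Sudakov's minoration. The last assertion is Gaussian concentration.

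\end{document}
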